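\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\FP}{FP}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title{The optimal exponent for coherence of one-relator products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be coherent groups and let $u\in A*B$ be a cyclically reduced word of length at least two. We prove that $A*B/\normal{u^m}$ is coherent if $m\ge 6$, and also if $m\ge 3$ and no letter of $u$ has order two. Nothing else is assumed about the factors. Both bounds are best possible.

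At the critical exponents $3$ and $6$, complexes of Euler characteristic zero can occur. We show that they all come from a single generalised triangle group, and we prove that this group is coherent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coherence of one-relator products}
A group is {\bf coherent} if each of its finitely generated subgroups admits a finite presentation. Jaikin-Zapirain, Linton and S\'anchez-Peralta proved that a one-relator product of two coherent locally indicable groups is coherent \cite[Theorem 1.1]{JLS25}. We remove local indicability when the relator is a sufficiently high power, and we determine exactly how high the power has to be.

\begin{teo}\label{main}
Let $A$ and $B$ be coherent groups and let $u\in A*B$ be cyclically reduced of length at least two. Suppose that either
\begin{enumerate}
\item $m\ge 6$, or
\item $m\ge 3$ and no letter of $u$ has order $2$.
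\end{enumerate}
Then $A*B/\normal{u^m}$ is coherent.
\end{teo}

Neither bound can be lowered, even for finite cyclic factors.

\begin{teo}\label{sharp}
Let $F=\Z/2*\Z/3$ and $1\le m\le 5$, or let $F=\Z/3*\Z/3$ and $1\le m\le 2$. There is a cyclically reduced word $u\in F$ of length at least two, not a proper power, such that $F/\normal{u^m}$ is incoherent.
\end{teo}

Coherence of one-relator groups is due to Louder--Wilton \cite{LW20} and Wise \cite{Wi22} in the presence of torsion, and to Jaikin-Zapirain--Linton \cite{JL25} in general. For locally indicable factors, proper powers were treated by Howie--Short \cite{HS23} and the remaining relators in \cite{JLS25}. For arbitrary factors, Mart\'inez-Pedroza and Wise \cite{MW11} obtained coherence when $m$ is large compared with the length of $u$. The bounds in Theorem~\ref{main} do not depend on $u$.

Theorem~\ref{main} says nothing about $m\le 2$, so it does not contain those cases of \cite[Theorem 1.1]{JLS25}. Theorem~\ref{sharp} shows that some restriction on the factors is needed there. We do not decide whether torsion-freeness suffices for $m=1$, or whether the absence of elements of order $2$ and $3$ suffices for $m=2$.

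\subsection{The critical exponents}
Put $c=3$ if no letter of $u$ has order $2$, and $c=6$ otherwise. Our starting point is an inequality in the style of the $w$-cycles theorem of Helfer--Wise \cite{HW16} and Louder--Wilton \cite{LW17}. It bounds the number of copies of $u$ in a graph by $c$ times the reduced rank of the graph. For $m>c$ this bounds the number of relators of a subgroup in terms of its number of generators, as in \cite{LW20,Wi22,HS23}.

For $m=c$ there is no such bound. The obstruction is visible in the generalised triangle groups
\begin{equation}\label{triangle}
\langle a,b\mid a^3,b^3,u^3\rangle\qquad\text{and}\qquad\langle a,b\mid a^2,b^3,u^6\rangle,
\end{equation}
whose orbifold presentation complexes have Euler characteristic zero. The method of \cite{JLS25} can deal with Euler characteristic zero, but it requires the weak Atiyah conjecture for the whole group, which is not available for arbitrary factors.

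We proceed in three steps. First, we determine when equality holds in the inequality. All cases of equality come from one subgroup $F_0\le A*B$ that contains $u$ and is isomorphic to $\Z/3*\Z/3$ or $\Z/2*\Z/3$. This subgroup plays the role of the $w$-subgroups of \cite{LW22}. A linear programming argument, in the spirit of \cite{LW24}, makes the statement stable under bounded errors. Second, we show that the image of $F_0$ in the one-relator product is one of the groups \eqref{triangle}; related embedding theorems are due to Howie \cite{Ho89} and Chinyere--Howie \cite{CH15}. Third, we prove that this group is coherent. It is virtually locally indicable, so here the tools of \cite{JLS25} do apply.

Section~\ref{sec:prelim} fixes notation and collects preliminary facts. In Section~\ref{sec:systems} we prove the inequality and construct $F_0$, and in Section~\ref{sec:embedding} we identify the image of $F_0$. Section~\ref{sec:subgroups} associates a sequence of complexes with a finitely generated subgroup and bounds their $L^2$-Betti numbers. Section~\ref{sec:triangle} treats generalised triangle groups and contains the proof of Theorem~\ref{sharp}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

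\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\Lambda_x$ for the stabiliser of $x$ in a group $\Lambda$, and we put $1/\infty=0$.

Let $F=A*B$ and let $u=x_1\cdots x_n$, where $n\ge 2$ is even and the {\bf letters} $x_i$ are non-trivial elements taken alternately from the two factors. Passing to a root of $u$ increases $m$ and does not change the set of letters, so we always assume that $u$ is not a proper power. Put $\kappa=1$ if no letter has order $2$ and $\kappa=2$ otherwise, so that $c=3\kappa$. Let
\[
N=\normal{u^m},\qquad G=F/N .
\]
Except where stated otherwise in Section~\ref{sec:triangle}, we assume that $m\ge c$.

\subsection{Lines and marks}
Let $T$ be the Bass--Serre tree of $F$. Its edges are the elements of $F$, and the edge $g$ joins the $A$-vertex $gA$ to the $B$-vertex $gB$. A {\bf turn} is a pair $(e,e')$ of distinct edges at a common vertex. Its {\bf label} is $e^{-1}e'\in A\cup B$.

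Extend the sequence $x_i$ periodically and define $p_i$, for $i\in\Z$, by $p_0=1$ and $p_i=p_{i-1}x_i$. The edges $p_i$ form the axis $L$ of $u$. A {\bf line} is a translate $\ell=gL$. The element $g$ {\bf parametrises} $\ell$: it directs $\ell$ by increasing $i$ and gives the edge $gp_i$ the {\bf position} $i\in\Z/n$. We write $u_\ell=gug^{-1}$. For each edge $e$ and each $i$, exactly one parametrised line has position $i$ at $e$.

The group $\Stab(L)$ is either $\langle u\rangle$ or an infinite dihedral group containing $\langle u\rangle$ with index $2$. In the second case we call $u$ {\bf symmetric}; then every line has two parametrisations and some letter has order $2$. If $u$ is not symmetric, every line has just one parametrisation.

A {\bf $\theta$-mark} is a parametrised line together with an edge at which it has position $\theta$. Fix a total order on the letters, and choose $\theta_0$ so that the sequence $x_{\theta_0+1},x_{\theta_0+2},\dots$ is lexicographically greatest among all its shifts. A {\bf mark} is a $\theta_0$-mark. A reduced path $\sigma$ {\bf carries} a mark if $\sigma$ contains its edge and is contained in its line. The next lemma rests on the classical fact that Lyndon words are unbordered; compare \cite{DH92}.

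\begin{lem}\label{overlap}
Let $\sigma$ be a reduced path contained in two distinct lines. Then $\sigma$ has at most $n$ edges and carries at most $\kappa$ marks. If it carries two marks, then at some interior vertex of $\sigma$ the turn has a label of order $2$, and the lines of these marks have the same position on the two edges of that turn, one on each.
\end{lem}

\begin{proof}
If lines $\ell$ and $\ell'$ share $n+1$ consecutive edges, then $u_\ell^{\pm1}$ and $u_{\ell'}^{\pm1}$, for suitable signs, both take the first of them to the last. These elements are therefore equal, and $\ell=\ell'$.

Suppose that $\sigma$ carries two marks whose lines run along $\sigma$ in the same direction. Compare the sequences of labels that the two lines read from an edge of $\sigma$ onwards. The outcome does not depend on the edge, and each sequence is at least the other at the edge of its own mark. So the sequences agree and the parametrised lines coincide. The two marks are then at least $n$ edges apart, which is impossible. Hence there is at most one mark in each direction.

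Suppose that there are marks in both directions, at edges $e$ and $e'$. The element $e'e^{-1}$ takes the first mark to the second, so it reverses the subpath of $\sigma$ from $e$ to $e'$. It therefore fixes the middle vertex of this subpath and exchanges the two edges there. This gives the last assertion, and also $\kappa=2$.
\end{proof}

\subsection{One-relator products}
We use the following Freiheitssatz. It is due to Howie \cite{Ho89} for $m\ge5$, and to Duncan--Howie \cite{DH92,DH93} when $m\ge3$ and no letter has order $2$.

\begin{teo}\label{freiheit}
If $m\ge c$, then $A$ and $B$ embed in $G$. Equivalently, $N$ acts freely on $T$.
\end{teo}

Let $X$ be the simply connected $2$-complex obtained from $N\backslash T$ by attaching, for each $N$-orbit of lines, a $2$-cell along the closed path $\langle u_\ell^m\rangle\backslash\ell$. If $D$ is a van Kampen diagram in $X$, then the universal cover of $D^{(1)}$ maps to $T$, and each lift of the boundary of a face maps onto a line. Suppose that $D$ has least area among diagrams with its boundary path. Then \emph{the faces on the two sides of an edge determine distinct lines through a lift of that edge}. Indeed, two different faces with the same line would cancel. If a single face gave the same line twice, an element of $N$ would reverse that line and so fix a vertex.

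We also need a version of the ordering argument of \cite{DH91,HW16,LW17}.

\begin{lem}\label{heights}
Assume that $\kappa=1$. Let $\hat A\to A$ and $\hat B\to B$ be homomorphisms from free groups, and let $\hat x_i$ be a preimage of $x_i$ for each $i\in\Z/n$. There are positions $\theta$ and $\mu$ with the following property.

Let $Z$ be a subtree of $T$ and let $\cM$ be a set of lines, each containing an edge of $Z$. Suppose that $\varphi\colon E(Z)\to\hat A*\hat B$ satisfies $\varphi(e')=\varphi(e)\hat x_i$ whenever a line of $\cM$ passes in $Z$ from $e$ to $e'$ and has position $i$ at $e'$. Then the lines of $\cM$ can be given {\bf heights} in a totally ordered set so that, at each edge of $Z$, the lines through that edge have distinct heights, a line with position $\theta$ is the highest, and a line with position $\mu$ is the lowest.
\end{lem}

\begin{proof}
The word $\hat u=\hat x_1\cdots\hat x_n$ is cyclically reduced and is not a proper power. By \cite{Ho82}, the group $\hat G=\hat A*\hat B/\normal{\hat u}$ is locally indicable, and the elements $\hat p_i=\hat x_1\cdots\hat x_i$, $0\le i<n$, are distinct in it. By \cite{BH72}, $\hat G$ has a left order. Choose $\theta$ and $\mu$ so that $\hat p_\theta^{-1}$ is the greatest and $\hat p_\mu^{-1}$ the least of the $\hat p_i^{-1}$. If $\ell\in\cM$ has position $i$ at $e\in E(Z)$, give it the height $\varphi(e)\hat p_i^{-1}\in\hat G$. This does not depend on $e$, and it has the required properties.
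\end{proof}

\subsection{Groups acting on $2$-complexes}
The following lemma combines a theorem of Brown \cite{Br84} with a standard amalgamation argument; compare \cite{Os06}.

\begin{lem}\label{brown}
Let a finitely generated group $H$ act cocompactly, without inverting edges, on a simply connected $2$-complex. If the edge stabilisers are finite and the vertex stabilisers are coherent, then $H$ is finitely presented.
\end{lem}

\begin{proof}
By \cite{Br84}, $H=\Pi/\normal{R}$, where $R$ is finite and $\Pi$ is the fundamental group of a finite graph of groups whose vertex and edge groups are the stabilisers. Choose finitely generated subgroups $H'_v\le H_v$ containing the incident edge groups. Choose them so large that the corresponding subgroup $\Pi'\le\Pi$ contains $R$ and maps onto $H$. The group $H'=\Pi'/\normal{R}$ is finitely presented. Each $H'_v$ embeds in $H'$, because it embeds in $H$. Hence $H$ is obtained from $H'$ by amalgamating the groups $H_v$ along the $H'_v$, and so $H'\to H$ is injective. It is also surjective.
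\end{proof}

\section{Systems of lines}\label{sec:systems}

\subsection{A rank inequality}
A {\bf system} $\cS=(\Lambda,Y,\cL,W)$ consists of a subgroup $\Lambda\le F$, a $\Lambda$-invariant subtree $Y\subseteq T$ with a finite non-zero number of orbits of edges, a $\Lambda$-invariant set $\cL$ of lines in $Y$, and a $\Lambda$-invariant set $W$ of vertices of $Y$. We require that every edge of $Y$ with an endpoint outside $W$ lies on at least two lines of $\cL$.

The {\bf degree} $\deg\cS$ is the number of cosets $\Lambda g$ with $gL\in\cL$. For any $\theta$, it is the number of $\Lambda$-orbits of $\theta$-marks on lines of $\cL$. The {\bf reduced rank} and the {\bf defect} are
\[
\rho(\cS)=|\Lambda\backslash E(Y)|-\sum_{v\in\Lambda\backslash(V(Y)\setminus W)}\frac1{|\Lambda_v|},
\qquad
\delta(\cS)=c\,\rho(\cS)-\deg\cS .
\]

A vertex is {\bf regular} if it lies outside $W$ and has valence $2$ or $3$ in $Y$, and {\bf singular} otherwise. Let $s(\cS)$ be the number of orbits of pairs consisting of a singular vertex and an edge of $Y$ at it. The singular and trivalent vertices cut $Y$ into paths, called {\bf segments}. A line of $\cL$ that contains one edge of a segment contains the whole segment. So a segment either lies on two lines or is a single edge with both ends in $W$. In both cases it is finite and carries at most $\kappa$ marks, by Lemma~\ref{overlap}. Let $d(\cS)$ be the number of orbits of directed segments.

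\begin{pro}\label{inequality}
Every system satisfies $s(\cS)\le4\delta(\cS)$. In particular, $\deg\cS\le c\rho(\cS)$. If $\delta(\cS)=0$, then $2\deg\cS=\kappa\, d(\cS)$.
\end{pro}

\begin{proof}
The group $\Lambda$ acts freely on marks and on directed segments. Each mark lies on two directed segments, so $2\deg\cS\le\kappa\, d(\cS)$.

Let $h_v$ be the number of $\Lambda_v$-orbits of edges of $Y$ at $v$. A vertex outside $W$ of valence $k\le\infty$ contributes $h_v(\frac12-\frac1k)$ to $\rho(\cS)$, and a vertex in $W$ contributes $h_v/2$. The contribution is thus $0$ or $h_v/6$ for a regular vertex of valence $2$ or $3$, and at least $h_v/4$ for a singular vertex. Now $d(\cS)$ is the sum of the $h_v$ over the orbits of singular and trivalent vertices. Hence $6\rho(\cS)\ge d(\cS)+s(\cS)/2$, and
\[
\deg\cS\le\tfrac\kappa2\,d(\cS)\le c\rho(\cS)-\tfrac\kappa4\,s(\cS).\qedhere
\]
\end{proof}

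\subsection{Tight systems}
For the rest of this section, $u$ is not symmetric. A system is {\bf tight} if $\Lambda$ acts freely on $Y$, $W=\emptyset$ and $\delta(\cS)=0$. In a tight system all vertices are regular, there is a trivalent vertex, and every segment carries exactly $\kappa$ marks on lines of $\cL$.

Let $\sim$ be the smallest equivalence relation on $\Z/n$ such that $i\sim j$ whenever two lines of some tight system have positions $i$ and $j$ at a common edge. Write $[i]$ for the class of $i$. Each edge $e$ of a tight system then has a well-defined {\bf class} $[e]$.

\begin{pro}\label{tight}
Let $e,e',e''$ be the edges at a trivalent vertex $v$ of a tight system. Then $[e]=[e']=[e'']$, and the turns $(e,e')$, $(e',e'')$ and $(e'',e)$ have the same label, which has order $3$.
\end{pro}

\begin{proof}
All lines in this proof belong to $\cL$. Let $\sigma,\sigma',\sigma''$ be the segments that contain $e,e',e''$. Let $x,y,z$ be the labels of the three turns, so that $xyz=1$.

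\emph{Every pair of edges at $v$ lies on a line.} Suppose that no line contains both $e$ and $e'$. Take a mark on $\sigma''$; its line contains $\sigma$, say. Every line through $\sigma$ contains $\sigma''$. So the path $\sigma\cup\sigma''$ lies on two lines and carries $\kappa+1$ marks, contrary to Lemma~\ref{overlap}.

\emph{The case $\kappa=1$.} To a turn $(f,f')$ on a line, attach the symbol $([f],f^{-1}f',[f'])$, and declare the symbol of the reversed turn to be its inverse. No symbol is its own inverse, since no letter has order $2$. Let $\hat A$ and $\hat B$ be the free groups on the symbols with labels in $A$ and $B$ respectively, and put $\hat x_i=([i-1],x_i,[i])$.

Say that $v$ is an $A$-vertex, and let $t_1,t_2,t_3$ be the symbols of the three turns. We must show that they are equal, so suppose not. No two of them are mutually inverse, since $x,y,z\ne1$. Hence some basis element occurs exactly once in $t_1t_2t_3$, and $\hat A/\normal{t_1t_2t_3}$ is a free group that still maps to $A$. Apply Lemma~\ref{heights} to this group and $\hat B$, obtaining $\theta$ and $\mu$. The symbols of turns define a suitable map $\varphi$ on any single segment, and also on $\sigma\cup\sigma'\cup\sigma''$.

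On a segment, a $\theta$-mark can only belong to the highest line. As segments have at most $n$ edges, each contains at most one $\theta$-mark. Since $2\deg\cS=d(\cS)$, each contains exactly one. Now let $\ell$ be the highest of the lines through $v$. It contains two of $\sigma,\sigma',\sigma''$ and has a $\theta$-mark on both. Between these it has position $\mu$ at some edge, where it is the lowest line. But that edge lies on a second line, a contradiction.

\emph{The case $\kappa=2$.} Now attach to a turn $(f,f')$ the symbol $([f],f^{-1}f')$. By symmetry, it suffices to show that $[e]=[e']$ and $x=y=z$. If this fails, the inequalities
\[
([e],z^{-1})>([e],x),\qquad([e'],y)>([e'],x^{-1})
\]
are not the reverses of each other, so they hold in some total order on the symbols. They say that from each of $e$ and $e'$, the turn to $e''$ is the greater of the two available turns.

Let a line pass through a directed edge. Its {\bf sign} there is $+$ or $-$, according as the two directions agree or not. Its {\bf itinerary} is the sequence of symbols obtained by following it in the direction of the edge. The itinerary depends only on the position and the sign, and the $2n$ itineraries are distinct by Lemma~\ref{overlap}. Order them lexicographically. This orders the lines on each directed segment, and two lines keep their order for as long as they run together.

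Let $\alpha$ be the greatest of the $2n$ itineraries, and let $\eta$ be its sign. It occurs at most once on each directed segment, and only on the greatest line. There are $\deg\cS=d(\cS)$ orbits of occurrences. Hence on every directed segment the greatest line has sign $\eta$, and has itinerary $\alpha$ at some edge. In the same way, the least lines of all directed segments have a common sign $\eta'$.

Direct $\sigma$ and $\sigma'$ towards $v$, and $\sigma''$ away from $v$. We claim that each of the three has two lines of sign $\eta$. This is clear if $\eta=\eta'$, so let $\eta'=-\eta$. The greatest lines of $\sigma$ and $\sigma'$ both continue along $\sigma''$, which proves the claim for $\sigma''$. The least line of $\sigma'$ turns from $e'$ to $e$ with sign $-\eta$, so it turns from $e$ to $e'$ with sign $\eta$. It is therefore a second line of sign $\eta$ on $\sigma$. The same argument applies to $\sigma'$.

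Let $\ell$ be the greatest line of $\sigma''$, and say that it comes from $\sigma$. It is also the greatest line of $\sigma$, by the choice of the order. So it has itinerary $\alpha$ on both segments, and $\sigma\cup\sigma''$ contains a whole period of $\ell$. At some edge of this period, $\ell$ has the least itinerary of sign $\eta$. This contradicts the claim.
\end{proof}

\subsection{The subgroup $F_0$}

\begin{pro}\label{F0}
Suppose that a tight system exists. Then there are a reduced path $U$ in $T$, with at least one edge, and elements $a,b\in F$ fixing its two ends, such that:
\begin{enumerate}
\item $a$ and $b$ have order $3$ if $\kappa=1$, and orders $2$ and $3$ if $\kappa=2$;
\item $F_0=\langle a,b\rangle$ is the free product $\langle a\rangle*\langle b\rangle$, and it acts on the tree $T_0=F_0U$ with fundamental domain $U$;
\item $L\subseteq T_0$, and $p_ip_j^{-1}\in F_0$ for all integers $i,j$ with $[i]=[j]$. In particular, $u\in F_0$.
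\end{enumerate}
\end{pro}

\begin{proof}
For a position $i$, let $i'=i\pm1$ be the position such that $p_i$ and $p_{i'}$ share an $A$-vertex, and put $y(i)=p_i^{-1}p_{i'}$. Suppose that $i$ and $j$ occur at a common edge of a tight system. If its $A$-vertex has valence $2$, then $y(i)=y(j)$ and $i'\sim j'$. If it has valence $3$, then Proposition~\ref{tight} shows that $i'\sim i\sim j\sim j'$, and that $y(i)$ and $y(j)$ generate the same group of order $3$.

It follows that $[i]\mapsto[i']$ is a well-defined involution on the classes. On a class that it moves, $y$ is constant. On a class that it fixes, the group $\langle y(i)\rangle$ is constant, and we claim that it has order $2$ or $3$. Indeed, if valence $3$ never occurs for this class, then $y$ is constant on it, while $y(i')=y(i)^{-1}$. The same statements hold at $B$-vertices.

Regard each class as an edge with an $A$-end and a $B$-end, and join ends according to the two involutions. The resulting graph is connected and all valences are at most $2$. A trivalent vertex of a tight system gives a vertex of valence $1$. So the graph is a path $\varepsilon_1,\dots,\varepsilon_r$, and a group of order $2$ or $3$ is attached to each of its ends. At least one of these groups has order $3$. If $\kappa=1$, both do. If $\kappa=2$, the last assertion of Lemma~\ref{overlap}, applied to a segment of a tight system, gives an end of order $2$.

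Choose $e_1=p_i$ with $[i]=\varepsilon_1$. Let $U=e_1\cdots e_r$ be the path in which the turn $(e_k,e_{k+1})$ has the constant label leading from $\varepsilon_k$ to $\varepsilon_{k+1}$. Put $a=e_1y_1e_1^{-1}$ and $b=e_ry_re_r^{-1}$, where $y_1$ and $y_r$ generate the groups at the two ends. Reversing $U$ if necessary, we obtain (1). As edge stabilisers are trivial, (2) follows by ping-pong. Induction along $L$ gives $p_j\in F_0e_k$ whenever $[j]=\varepsilon_k$, which proves (3).
\end{proof}

If there is no tight system, then $\sim$ is equality, and we put $F_0=\langle u\rangle$. In both cases, the {\bf cluster} of the line $gL$ is the coset $gF_0$. Lines that have equivalent positions at a common edge lie in the same cluster.

\subsection{Systems of bounded defect}
An edge of a system is {\bf mixed} if two lines of $\cL$ have inequivalent positions at it.

\begin{pro}\label{stability}
There is a constant $C$, depending only on $u$, such that every system has at most $C\delta(\cS)$ orbits of mixed edges.
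\end{pro}

\begin{proof}
For $e\in E(Y)$, let $I(e)\subseteq\Z/n$ be the set of positions of lines of $\cL$ at $e$. The {\bf type} of a regular vertex is the $F$-orbit of its star in $Y$, with each edge $e$ decorated by $I(e)$. The two or three edges of the star are connected by turns whose labels are letters or their inverses. So only finitely many types occur, over all systems.

Define linear forms $\lambda$, $\omega$ and $\partial_I$, for $I\subseteq\Z/n$, on the real vector space with basis the types. On a type of valence $k$ they take the values
\begin{gather*}
\lambda=c\left(\tfrac k2-1\right)-\tfrac12\#\{e:\theta_0\in I(e)\},\qquad
\omega=\tfrac12\#\{e: e\text{ is mixed}\},\\
\partial_I=\pm\#\{e:I(e)=I\}.
\end{gather*}
Here $e$ runs over the star, and the sign is $+$ for $A$-vertices and $-$ for $B$-vertices.

Let $\xi$ be a non-negative integer vector with all $\partial_I(\xi)=0$. Take $\xi_\tau$ stars of each type $\tau$, and glue the edges of the $A$-stars to equally decorated edges of the $B$-stars. We obtain a finite graph. The universal cover of each component develops locally injectively into $T$, and hence onto a subtree. The decorations extend to lines in this subtree. Thus each component gives a system with a free action and $W=\emptyset$. The sum of the defects of these systems is $\lambda(\xi)$, and they have $\omega(\xi)$ orbits of mixed edges altogether. So $\lambda(\xi)\ge0$. If $\lambda(\xi)=0$, they are all tight, and $\omega(\xi)=0$ by the definition of $\sim$.

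The cone $\{\xi\ge0:\partial_I(\xi)=0\text{ for all }I\}$ is generated by finitely many integer vectors. Hence $\omega\le C_1\lambda$ on it, for some $C_1\ge0$. By Farkas' lemma, there are real numbers $c_I$ with
\[
\omega(\xi)\le C_1\lambda(\xi)+\sum_Ic_I\partial_I(\xi)\qquad\text{for all }\xi\ge0 .
\]

Given any system $\cS$, let $\xi_\tau$ be the sum of $1/|\Lambda_v|$ over the orbits of regular vertices of type $\tau$, and write $s=s(\cS)$. Counting half-edges gives $|\partial_I(\xi)|\le s$ and $\lambda(\xi)\le\delta(\cS)+s/2$, and shows that there are at most $\omega(\xi)+s/2$ orbits of mixed edges. Finally, $s\le4\delta(\cS)$ by Proposition~\ref{inequality}.
\end{proof}

\section{An embedding theorem}\label{sec:embedding}

\begin{teo}\label{embedding}
Let $E$ be either $\Stab(L)$ or the subgroup $F_0$ of Proposition~\ref{F0}. Then $E\cap N$ is the normal closure $N_E$ of $u^m$ in $E$.
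\end{teo}

\begin{proof}
Let $T_E$ be $L$ or $T_0$ accordingly. Every non-trivial element of $E\cap N$ is hyperbolic with axis in $T_E$, and a fundamental domain of the axis projects to a cyclically reduced closed path in $X$. Suppose that the theorem fails. Choose $g\in(E\cap N)\setminus N_E$ and a diagram $D$ for its closed path $\gamma$. Make the number $k\ge1$ of faces least possible, and then the length of $\gamma$.

Lift an edge of $D$ to $T$. Each of its two sides determines a non-empty set of lines through the lift. A face determines its own line. A side on $\gamma$ determines a lift of $\gamma$, and with it a coset $hE$; we take all the lines $h'L$, $h'\in hE$, through the edge.

We claim that the two sets are disjoint. For two faces this holds because $D$ has least area. Suppose that the line of a face belongs to the set determined by $\gamma$. Removing the face multiplies $g$ by an element of $N_E$ and reduces $k$, which is impossible. Suppose finally that $\gamma$ runs along both sides and that the sets meet. Since $\Stab(L)\le E$, the two cosets are equal. Cutting $D$ at this edge then writes a conjugate of $g$ as a product of two elements of $E\cap N$, each with a shorter path and a diagram with at most $k$ faces. One of them is not in $N_E$, again a contradiction.

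Let $j$ be the number of times that $\gamma$ passes through a vertex of valence $3$ in $T_E$. Call a vertex of $D$ a node if one of these passages occurs at it, or if it has valence at least $3$ in $D$. There is at least one node, since otherwise $D^{(1)}$ is a circle and two distinct lines share an infinite path. The graph $D^{(1)}$ has Euler characteristic $1-k$ and no vertex of valence $1$. So the nodes cut it into at most $3(k-1)+j$ arcs.

Each arc lifts to a reduced path that is contained in all the lines determined by its two sides. By the claim and Lemma~\ref{overlap}, these lines have at most $\kappa$ marks on it. Each face contributes at least $m$ marks. The path $\gamma$ contributes at least $\kappa j$. This is clear if $T_E=L$, where $j=0$. If $T_E=T_0$, then $\gamma$ crosses $\kappa j$ translates of $U$, and each contains a mark of a line in $F_0L$, by Proposition~\ref{F0}. Therefore
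\[
mk+\kappa j\le\kappa\bigl(3(k-1)+j\bigr).
\]
This gives $mk\le c(k-1)$, contrary to $m\ge c$.
\end{proof}

In particular, the image of $\Stab(L)$ in $G$ has order $\nu$, where $\nu=2m$ if $u$ is symmetric and $\nu=m$ otherwise.

\section{Finitely generated subgroups}\label{sec:subgroups}

\subsection{A sequence of systems}\label{sequence}
Let $H\le G$ be finitely generated. Choose a subgroup $\Lambda_0=\langle s_1,\dots,s_r\rangle$ of $F$ that maps onto $H$. Choose a $\Lambda_0$-invariant subtree $Y_0$ with a finite non-zero number of orbits of edges, and a vertex $o\in Y_0$. Let $r'$ be the number of orbits of vertices of $Y_0$.

List the elements of $\Lambda_0\cap N$ as $g_1,g_2,\dots$, allowing repetitions. For each $i$, take a diagram $D_i$ of least area for the closed path in $X$ given by $[o,g_io]$. Lift the universal cover of $D_i^{(1)}$ to $T$ compatibly with this geodesic. Let $Y'_i$ be its image, $\cL'_i$ the set of lines determined by faces, and $M_i\le N$ the image of $\pi_1(D_i^{(1)})$. Then $M_i$ contains $g_i$ and is generated by the $u_\ell^m$ with $\ell\in\cL'_i$. Each edge of $Y'_i$ lies in $M_iY_0$ or on two lines of $\cL'_i$. Put
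\begin{gather*}
\Lambda_t=\langle\Lambda_0,M_1,\dots,M_t\rangle,\qquad Y_t=\Lambda_t(Y_0\cup Y'_1\cup\dots\cup Y'_t),\\
\cL_t=\Lambda_t(\cL'_1\cup\dots\cup\cL'_t),\qquad W_t=\Lambda_tV(Y_0).
\end{gather*}
Then $\cS_t=(\Lambda_t,Y_t,\cL_t,W_t)$ is an increasing sequence of systems, and $\Lambda_t/(\Lambda_t\cap N)=H$. We denote the unions by $\Lambda$, $Y$, $\cL$ and $W$.

Let $R_t$ be the normal subgroup of $\Lambda_t$ generated by the $u_\ell^m$ with $\ell\in\cL_t$. Then $\Lambda_t=\Lambda_0R_t$ and $\Lambda_t\cap N=(\Lambda_0\cap N)R_t$. Since $g_t\in R_t$, we obtain
\begin{equation}\label{kernel}
\Lambda\cap N=\langle u_\ell^m:\ell\in\cL\rangle .
\end{equation}

Let $K_t$ be the $H$-complex obtained from $(\Lambda_t\cap N)\backslash Y_t$ by attaching a $2$-cell for each orbit of lines in $\cL_t$. The direct limit $K$ of the $K_t$ is simply connected, by \eqref{kernel}.

\subsection{$L^2$-Betti numbers}
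We refer to \cite{Lu02} for von Neumann dimension. Consider the complex of $H$-equivariant cellular cochains on $K_t$ with values in $\ell^2(H)$. Each orbit of cells $f$ contributes a Hilbert module of dimension $1/|H_f|$. Let $b_i^{(2)}(K_t)$ be the dimensions of the reduced cohomology modules.

\begin{pro}\label{bounds}
For all $t$,
\[
\rho(\cS_t)-\frac{\deg\cS_t}{\nu}\le r+r'\qquad\text{and}\qquad b_2^{(2)}(K_t)\le r+r'.
\]
\end{pro}

\begin{proof}
Pull an equivariant $1$-cocycle back to $Y_t$ and integrate it, obtaining a function $\phi$ on vertices with $\phi(o)=0$. Then $\beta(g)=\phi(go)$ is a crossed homomorphism $\Lambda_t\to\ell^2(H)$ that vanishes on $R_t$. If it also vanishes on $s_1,\dots,s_r$, it is zero. In that case $\phi$ is equivariant and the cocycle is a coboundary. Hence $b_1^{(2)}(K_t)\le r$.

By Theorem~\ref{freiheit}, the vertex stabilisers of $K_t$ are isomorphic to those of $Y_t$. By Theorem~\ref{embedding}, the $2$-cell $f$ of a line $\ell$ satisfies $1/|H_f|=[\Stab(\ell):(\Lambda_t)_\ell]/\nu$. These indices add up to $\deg\cS_t$. So the Euler characteristic $\chi=b_0^{(2)}-b_1^{(2)}+b_2^{(2)}$ of the cochain complex satisfies
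\[
-r\le\chi\le\frac{\deg\cS_t}{\nu}-\rho(\cS_t)+r' .
\]
This gives the first inequality. Since $\deg\cS_t\le c\rho(\cS_t)$ and $c\le\nu$, it also gives $\chi\le r'$. Hence $b_2^{(2)}(K_t)\le\chi+r\le r+r'$.
\end{proof}

\section{Generalised triangle groups}\label{sec:triangle}

In this section $F=\Z/p*\Z/q$, and $u$ is not symmetric.

\subsection{A subgroup of finite index}\label{finiteindex}
For the moment, let $m\ge2$ be arbitrary. By Baumslag--Morgan--Shalen \cite{BMS87}, $G$ has a representation in $\PSL_2(\CC)$ under which the two generators and $u$ have orders exactly $p$, $q$ and $m$. Selberg's lemma then gives a subgroup $F_1\ge N$ of finite index in $F$ that acts freely on $T$ and satisfies $F_1\cap\Stab(\ell)=\langle u_\ell^m\rangle$ for every line $\ell$. If $m=1$ and $u\in[F,F]$, then $F_1=[F,F]$ has the same properties.

Let $X_1$ be the finite $2$-complex obtained from $F_1\backslash T$ by attaching a $2$-cell for each orbit of lines. Its fundamental group is $G_1=F_1/N$, and
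\begin{equation}\label{euler}
\chi(X_1)=[F:F_1]\left(\frac1p+\frac1q+\frac1m-1\right).
\end{equation}
Identifying all vertices of $X_1$ gives a finite presentation $\cP$ of the free product of $G_1$ and a free group. Its relators have length $mn$ and are not proper powers. Its pieces are the images of the paths in $T$ that lie on two distinct lines.

\subsection{Coherence}

\begin{pro}\label{euclidean}
If $(p,q,m)$ is $(3,3,3)$ or $(2,3,6)$, then $G$ is coherent.
\end{pro}

\begin{proof}
Here $m=c$, so the earlier sections apply. It suffices to show that $G_1$ is coherent.

\emph{The presentation $\cP$ satisfies $C(6)$.} If $m=6$, this holds because pieces have length at most $n$. If $m=3$, apply Lemma~\ref{heights} to the free groups on the letters taken up to inversion. A suitable $\varphi$ exists on any path that lies on a line. So a path that lies on two lines cannot contain both a $\theta$-mark and a $\mu$-mark of one of them. A relator has six such marks, of alternating kinds, and so it is not a product of fewer than six pieces.

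\emph{The group $G_1$ is locally indicable.} Let $Z$ be a finite connected complex immersed in $X_1$, and collapse $2$-cells with a free edge for as long as possible. Let $Z'$ be a component of the union of the remaining closed $2$-cells. The universal cover of its $1$-skeleton gives a system with a free action and $W=\emptyset$, whose degree is $m$ times the number of $2$-cells of $Z'$. Proposition~\ref{inequality} says that $\chi(Z')\le0$. It follows that $Z$ is contractible or $\chi(Z)\le0$. Thus $X_1$ has non-positive immersions, and $G_1$ is locally indicable by \cite[Theorem 1.3]{Wi22}.

\emph{Every finitely generated $H\le G_1$ is of type $\FP_2(\Q)$.} The group $H$ acts freely on the complex $K$ of Section~\ref{sequence}. The quotient is a $C(6)$ complex whose $2$-cells have distinct attaching cycles, none a proper power, so it is aspherical \cite{LS77}. Hence $H$ has cohomological dimension at most $2$. Homology commutes with direct limits, so Proposition~\ref{bounds} and \cite[Theorem 6.13]{Lu02} give $b_2^{(2)}(H)<\infty$. As $H$ is locally indicable, its $L^2$-Betti numbers are computed over a division ring containing $\Q H$ \cite{JLA20}. A finitely generated group with these properties is of type $\FP_2(\Q)$, by \cite[Corollaries 3.9 and 3.12]{JLS25} applied to a single regular orbit.

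Finally, Arenas and Duda \cite{AD} proved that $C(6)$ presentations have the Cohen--Lyndon property. By \cite[Theorem 1.3]{JLS25}, every subgroup of type $\FP_2(\Q)$ of a group with such a presentation is finitely presented. Hence $H$ is finitely presented.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Write $F=\langle a\rangle*\langle b\rangle$, where $a$ has order $p\in\{2,3\}$ and $b$ has order $3$. By hypothesis, $\frac1p+\frac13+\frac1m>1$. For a large multiple $k$ of $12$, put
\[
u=\prod_{i=1}^k\bigl((ab)^iab^{-1}\bigr).
\]
Then $n=k(k+3)$ and $u\in[F,F]$. A cyclic subword of $u$ containing two letters $b^{-1}$ occurs at only one position. In a common cyclic subword of $u$ and $u^{-1}$, the letters $b$ and $b^{-1}$ alternate, so such a subword has bounded length. Hence $u$ is neither a proper power nor symmetric, and distinct lines share $O(k)$ edges.

For large $k$, the presentation $\cP$ of Section~\ref{finiteindex} therefore satisfies $C'(1/6)$. The group it defines is hyperbolic and cocompactly cubulated \cite{Wi04}, and so is virtually special \cite{Ag13}. Thus $G_1$ is virtually RFRS, and $X_1$ is a finite two-dimensional classifying space for it. By \eqref{euler}, $\chi(G_1)>0$, so $b_2^{(2)}(G_1)>0$. Fisher, Linton and S\'anchez-Peralta proved that a coherent virtually RFRS group of rational cohomological dimension at most $2$ has $b_2^{(2)}=0$ \cite[Theorem 1.2]{FLS26}. So $G_1$, and with it $G$, is incoherent.\qed

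\section{Proof of Theorem \ref{main}}\label{sec:proof}

The hypotheses give $m\ge c$. Let $H\le G$ be finitely generated, and use the notation of Section~\ref{sequence}.

\subsection{The case $\nu>c$}
By Propositions~\ref{inequality} and~\ref{bounds},
\[
\left(\frac1c-\frac1\nu\right)\deg\cS_t\le r+r'\qquad\text{for all }t .
\]
So $\cL$ consists of finitely many $\Lambda$-orbits. Every edge of $Y$ lies in $\Lambda Y_0$ or on a line of $\cL$, and hence $H$ acts cocompactly on $K$. The edge stabilisers are trivial, and the vertex stabilisers embed in $A$ or $B$. By Lemma~\ref{brown}, $H$ is finitely presented.

\subsection{The case $\nu=c$}
Now $m=c$ and $u$ is not symmetric. By Theorem~\ref{embedding}, the image $G_0$ of $F_0$ in $G$ is either cyclic of order $m$ or one of the groups \eqref{triangle}. In the second case, $u$ is a hyperbolic element of $F_0$, and it is neither a proper power nor symmetric there. So $G_0$ is coherent, by Proposition~\ref{euclidean}.

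Proposition~\ref{bounds} gives $\delta(\cS_t)\le c(r+r')$. By Propositions~\ref{inequality} and~\ref{stability}, both $s(\cS_t)$ and the number of orbits of mixed edges of $\cS_t$ are bounded independently of $t$. Define mixed edges and singular vertices for $(\Lambda,Y,\cL,W)$ as for systems. A mixed edge or singular vertex of $Y$ is mixed or singular in $\cS_t$ for all large $t$. Let $Y_*\supseteq Y_0$ be the subgraph of $Y$ formed by the mixed edges and the edges at singular vertices. It follows that $Y_*$ has finitely many $\Lambda$-orbits of edges.

For each cluster, take the union of the lines of $\cL$ that belong to it. We call the components of this union {\bf sheets}, and we regard sheets from different clusters as different. An edge of $Y$ outside $Y_*$ lies on a line and is not mixed, so it lies in exactly one sheet. A vertex outside $Y_*$ has valence at most $3$, so any two lines through it share an edge, and this edge is not mixed. Such a vertex therefore also lies in exactly one sheet. Thus $Y$ is obtained from $Y_*$ by attaching each sheet $Z$ along $Z_*=Z\cap Y_*$. Each $Z_*$ is non-empty, because $Y$ is connected.

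Let $\hat Y$ be the $2$-complex obtained from $Y_*$ by attaching instead the cone on each $Z_*$. Both $Z$ and the cone on $Z_*$ are contractible, so $\hat Y$ is homotopy equivalent to the tree $Y$.

The action of $\Lambda$ on $\hat Y$ is cocompact. Indeed, each edge lies in at most $n$ sheets, and each vertex of a sheet meets an edge of that sheet. Moreover, there are finitely many orbits of pairs consisting of a vertex of $Y_*$ and an edge of $Y$ at it: either the edge lies in $Y_*$, or the vertex has valence at most $3$.

For $\ell\in\cL$, the element $u_\ell^m$ fixes the cone point of the sheet containing $\ell$. By \eqref{kernel}, the group $\Lambda\cap N$ is therefore generated by elements with fixed points. So $(\Lambda\cap N)\backslash\hat Y$ is simply connected \cite{Ar65}, and $H$ acts cocompactly on it.

It remains to examine the stabilisers. Vertices of $Y_*$ have stabilisers that embed in $A$ or $B$, and edges of $Y_*$ have trivial stabilisers. The stabiliser in $\Lambda$ of a sheet in the cluster $gF_0$ lies in $gF_0g^{-1}$. So the stabiliser in $H$ of a cone point embeds in $G_0$. The stabiliser of an edge at a cone point is the image of a subgroup of $gF_0g^{-1}$ that fixes a vertex of $T$, and so it is finite. All vertex stabilisers are thus coherent and all edge stabilisers are finite. By Lemma~\ref{brown}, $H$ is finitely presented.\qed

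\end{document}
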